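\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\RIC}{\vartheta}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[A Short Proof of Sturm's Two-Sided Bound]
{A Short Proof of Sturm's Two-Sided Bound for the Wasserstein Distance between Heat Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Sturm's estimate for
\[
\frac{d}{dt}\Big|_{t=0}W\big(\hat P_t\delta_x,\hat P_t\delta_y\big)
\]
on a weighted Riemannian manifold, which compares this derivative from both sides with the Bakry--\'Emery Ricci curvature averaged over the geodesic from $x$ to $y$.
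Kantorovich duality, a cut-off and the classical maximum principle reduce both inequalities to the second variation formula for this single geodesic.
No entropy, heat kernel bounds, Hamilton--Jacobi equations or stochastic calculus are involved.
The argument also improves the correction term and shows that the derivative exists.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

We give a short proof of the estimate on which Sturm's notion of synthetic upper Ricci bounds \cite{Sturm} is based.

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$ with a smooth weight $f$. Put $\Delta_f=\Delta-\nabla f\cdot\nabla$ and $\Ric_f=\Ric+\Hess f$. We write $P_t$ for the heat semigroup generated by $\Delta_f$, $\hat P_t$ for its action on measures, and $W$ for the $L^2$-Kantorovich--Wasserstein distance. We assume throughout that $\Ric_f$ is bounded from below. This is the condition RCD$(K,\infty)$ for some $K\in\R$, and it follows from the condition RCD$(K,N)$ imposed in \cite[Section 3]{Sturm}.

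Lower Ricci bounds correspond to contraction estimates for the heat flow with respect to $W$ \cite{RS}. Sturm detects upper bounds by means of the initial rates of contraction. For $x\ne y$ these are
\begin{align*}
\RIC^\pm(x,y)&:=-\partial_t^\mp\log W\big(\hat P_t\delta_x,\hat P_t\delta_y\big)\big|_{t=0},\\
\RIC^\flat(x,y)&:=\lim_{\epsilon\to0}\ \inf_{\mu,\nu}\Big\{-\partial_t^+\log W\big(\hat P_t\mu,\hat P_t\nu\big)\big|_{t=0}\Big\},
\end{align*}
where $\partial_t^+$ and $\partial_t^-$ are the upper and lower right derivatives, and the infimum runs over probability measures with $\supp[\mu]\subset B_\epsilon(x)$ and $\supp[\nu]\subset B_\epsilon(y)$. Dirac measures compete in the infimum, so $\RIC^\flat\le\RIC^-\le\RIC^+$.

Following the usage of \cite{Sturm}, we call $x\ne y$ \emph{non-conjugate} if $y$ is not in the cut locus of $x$. For the unique minimizing geodesic $(\gamma^a)_{a\in[0,1]}$ from $x$ to $y$, of length $\ell=d(x,y)$, put
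\[
\Ric_f(\gamma):=\frac1{\ell^2}\int_0^1\Ric_f(\dot\gamma^a,\dot\gamma^a)\,da,\qquad
\sigma(\gamma):=\frac1{\ell^2}\max_{a}\big\|\Rm(\,\cdot\,,\dot\gamma^a)\dot\gamma^a\big\|,
\]
with $\|\cdot\|$ the Hilbert--Schmidt norm. The result in question is Theorem 1.3 of \cite{Sturm}. We state it in the stronger form of Theorem 3.1 and Remark 3.3 there.

\begin{theorem}[Sturm]\label{thm-main}
Let $x,y\in M$ be non-conjugate and let $\sigma\ge\sigma(\gamma)$. Then
\begin{equation}\label{main}
\Ric_f(\gamma)\le\RIC^\flat(x,y)\le\RIC^\pm(x,y)\le\Ric_f(\gamma)+\sigma\cdot\tan^2\big(\sqrt\sigma\,\ell/2\big).
\end{equation}
\end{theorem}

In particular, $\sigma$ may be the maximal norm of the full curvature tensor along $\gamma$. The last term is read as $+\infty$ if $\sqrt\sigma\,\ell\ge\pi$. This convention is tacit in \cite{Sturm}, and the estimate is false without it (Remark \ref{rem-pole}). Our proof gives a correction term which is smaller by a factor of at least $3$ and is attained on the $2$-sphere.

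In \cite{Sturm} the lower estimate is the expensive one. It is obtained by identifying $\RIC^\flat$ with a local modulus of convexity of the entropy \cite[Theorem 4.2]{Sturm}. This requires differentiating $W$ along heat flows, splitting optimal plans by essential non-branching, and Gaussian upper and lower bounds for the heat kernel. The entropy then has to be differentiated twice along Wasserstein geodesics. The upper estimate uses a smooth solution of the Hamilton--Jacobi equation and Bochner's formula. The time-dependent version by Erbar, Li and Schultz \cite{ELS} also relies on Hamilton--Jacobi equations and heat kernel estimates.

We work instead with the second order Taylor polynomial of the cost $c=\frac12d^2$ at the one point $(x,y)$. Two lemmas, in which no curvature appears, bound $\RIC^+$ from above and $\RIC^\flat$ from below in terms of this polynomial. Both are localized in the same way, by cutting off to a constant: the potentials to a very negative one in the first lemma, the cost to a very positive one in the second. After that, neither the cut locus nor the ends of $M$ play any role. The two lemmas lose nothing, as the following by-product shows.

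\begin{proposition}\label{prop-exact}
For non-conjugate points $x,y\in M$,
\begin{equation}\label{exact}
\RIC^\flat(x,y)=\RIC^\pm(x,y)=\frac1{\ell^2}\Big[2\sum_{i=1}^n\lambda_i-\Delta_f\,c(\cdot,y)(x)-\Delta_f\,c(x,\cdot)(y)\Big],
\end{equation}
where $\lambda_1,\ldots,\lambda_n$ are the singular values of the mixed derivative $\nabla_x\nabla_y\,c(x,y)$.
\end{proposition}

Several ingredients come from earlier work. From \cite{Sturm} we keep the idea of testing with potentials, and the Riccati equation started at the midpoint together with its comparison estimate. Completing the square with a Riccati solution is Legendre's device from the calculus of variations. The operator $L$ below is a coupling operator as in Chen and Li \cite{ChenLi}. Its evaluation on parallel fields is the computation familiar from the couplings of Kendall \cite{Kendall} and Cranston \cite{Cranston}, although we construct no coupled process. Duality was combined with a maximum principle in doubled variables to prove global contraction estimates by Natile, Peletier and Savar\'e \cite{NPS} in $\R^n$ and by Huang \cite{Huang} on manifolds. What we add to that method is the local barrier \eqref{barrier}. Finally, \eqref{exact} is the counterpart of a formula of Veysseire \cite[Section 2.1]{Vey} for the $L^1$-Wasserstein distance, which he derives from a Gaussian approximation of the diffusion and a singular value decomposition.

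\bigskip

\noindent
{\bf Notation.}
For functions $\phi,\psi$ on $M$ put $(\phi\oplus\psi)(p,q)=\phi(p)+\psi(q)$. For a function $u$ on $M\times M$ and $v\in T_pM$, $w\in T_qM$, put
\[
\Hess u\,[v,w]=\partial_s^2\,u\big(\exp_p(sv),\exp_q(sw)\big)\big|_{s=0}.
\]
This is the Hessian for the product metric, as a quadratic form in $(v,w)$. From now on $x,y$ are fixed non-conjugate points. Thus $c$ is smooth near $(x,y)$, and $c(x,y)=\ell^2/2$.

\section{Two Comparison Principles for Heat Flows}

The analytic input consists of three standard facts. A pair of bounded continuous functions $\phi,\psi$ on $M$ is called \emph{admissible} if $\phi\oplus\psi\le c$ on $M\times M$.

\begin{itemize}
\item[(A)] \emph{Kantorovich duality} \cite[Theorem 5.10]{Villani}. For probability measures $\mu,\nu$, the minimum $\frac12W^2(\mu,\nu)$ of $\int c\,d\pi$ over their couplings $\pi$ equals the supremum of $\int\phi\,d\mu+\int\psi\,d\nu$ over admissible pairs.

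\item[(B)] \emph{Bounded moments.} The $\hat P_t\delta_p$ are probability measures, and their second moments are bounded for $t\in[0,1]$ and $p$ in a compact set. This is trivial if $M$ is compact. In general it holds because on an RCD$(K,\infty)$-space $(t,p)\mapsto\hat P_t\delta_p$ is a continuous map from $[0,\infty)\times M$ into the $L^2$-Wasserstein space \cite{AGS,AGMR}.

\item[(C)] \emph{The heat equation} \cite[Chapter 7]{Grig}. For bounded continuous $\phi$, the function $P_t\phi(p)=\int\phi\,d\hat P_t\delta_p$ is continuous on $[0,\infty)\times M$. For $t>0$ it is smooth and $\partial_tP_t\phi=\Delta_fP_t\phi$. If $\phi\in\mathcal C^\infty_c(M)$, then $P_t\phi(p)=\phi(p)+t\Delta_f\phi(p)+o(t)$ as $t\to0$. Since $P_t1=1$, this expansion persists when a constant is added to $\phi$.
\end{itemize}
The lower bound on $\Ric_f$ is used only to guarantee (B).

\subsection{Touching the Cost from Below}

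\begin{lemma}\label{lem-upper}
Let $\phi$ and $\psi$ be smooth functions defined near $x$ and $y$, respectively, such that $\phi\oplus\psi\le c$ near $(x,y)$, with equality at $(x,y)$. Then
\[
\ell^2\,\RIC^+(x,y)\le-\Delta_f\phi(x)-\Delta_f\psi(y).
\]
\end{lemma}

\begin{proof}
Choose balls $B\ni x$, $B'\ni y$ and a constant $C$ such that $\phi\oplus\psi\le c$ on $B\times B'$, $|\phi|\le C$ on $B$ and $|\psi|\le C$ on $B'$. Take $\chi\in\mathcal C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $x$, and put $\tilde\phi=\chi\phi-(1-\chi)C$ on $M$. Define $\tilde\psi$ likewise. On $B\times B'$ we have $\tilde\phi\oplus\tilde\psi\le\phi\oplus\psi\le c$. Elsewhere one summand equals $-C$ and the other is at most $C$, so that $\tilde\phi\oplus\tilde\psi\le0\le c$. The pair is therefore admissible, and (A) and (C) give
\[
\frac12W^2\big(\hat P_t\delta_x,\hat P_t\delta_y\big)\ge P_t\tilde\phi(x)+P_t\tilde\psi(y)
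=\frac{\ell^2}2+t\big[\Delta_f\phi(x)+\Delta_f\psi(y)\big]+o(t).
\]
Taking logarithms yields the assertion.
\end{proof}

\subsection{A Local Maximum Principle}

Let $(e_i)$ and $(e_i')$ be orthonormal bases of $T_xM$ and $T_yM$. Extend them in any way to smooth orthonormal frames near $x$ and $y$, and define near $(x,y)$ the differential operator
\[
Lu:=\sum_{i=1}^n\Hess u\,[e_i,e_i']-\big\langle\nabla(f\oplus f),\nabla u\big\rangle .
\]
It has smooth coefficients. Directly from the definition,
\begin{equation}\label{L}
L(\phi\oplus\psi)=\Delta_f\phi\oplus\Delta_f\psi,\qquad\text{and}\qquad Lu\le0\ \text{ at a local maximum of }u.
\end{equation}

\begin{lemma}\label{lem-lower}
For every choice of the two bases,
\[
\ell^2\,\RIC^\flat(x,y)\ge-Lc(x,y).
\]
\end{lemma}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of $(x,y)$ such that $c$ is smooth and $L$ is defined near $\overline U$. By (B) there is a constant $C$ with
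\begin{equation}\label{crude}
\tfrac12W^2\big(\hat P_t\delta_p,\hat P_t\delta_q\big)\le C\qquad\text{for }(p,q)\in\overline U,\ t\in[0,1].
\end{equation}
In particular $c\le C$ on $\overline U$. Take $\chi\in\mathcal C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $(x,y)$, and put $b=\chi c+(1-\chi)C$. Then $b\ge c$ on $\overline U$. Fix $A>\max_{\overline U}|L(Lb)|$. We claim that for every admissible pair $\phi,\psi$
\begin{equation}\label{barrier}
P_t\phi\oplus P_t\psi\le b+t\,Lb+At^2\qquad\text{on }[0,1]\times\overline U.
\end{equation}
Let $u$ be the left side minus the right side. At $t=0$ we have $u\le c-b\le0$. On $\partial U$ we have $b=C$ and $Lb=0$, so $u\le0$ there by (A) and \eqref{crude}. A positive maximum of $u$ would thus lie in $(0,1]\times U$, and at that point $\partial_tu\ge0\ge Lu$. This is impossible, since by (C) and \eqref{L}
\[
(\partial_t-L)u=t\,\big[L(Lb)-2A\big]<0\qquad\text{on }(0,1]\times U.
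\]
Hence \eqref{barrier} holds.

Now let $\epsilon<\ell/2$ be so small that $\chi=1$ on $B_\epsilon(x)\times B_\epsilon(y)$, and let $\kappa_\epsilon$ be the infimum of $-Lc/(2c)$ over this set. There the right side of \eqref{barrier} is at most $(1-2\kappa_\epsilon t)\,c+At^2$. Given $\mu$ and $\nu$ supported in $B_\epsilon(x)$ and $B_\epsilon(y)$, integrate \eqref{barrier} against an optimal coupling of them and take the supremum over admissible pairs. As $A$ does not depend on the pair, (A) gives
\[
W^2\big(\hat P_t\mu,\hat P_t\nu\big)\le(1-2\kappa_\epsilon t)\,W^2(\mu,\nu)+2At^2\qquad(0\le t\le1).
\]
Since $W(\mu,\nu)>0$, it follows that $-\partial_t^+\log W(\hat P_t\mu,\hat P_t\nu)|_{t=0}\ge\kappa_\epsilon$. Finally, $\kappa_\epsilon\to-Lc(x,y)/\ell^2$ as $\epsilon\to0$.
\end{proof}

\section{Estimates in Terms of Curvature}

We identify the tangent spaces along $\gamma$ with $\R^n$ by means of a parallel orthonormal frame. Then $\Rm(\,\cdot\,,\dot\gamma^a)\dot\gamma^a$ becomes a symmetric matrix $R^a$ with $\tr R^a=\Ric(\dot\gamma^a,\dot\gamma^a)$ and $\|R^a\|\le\sigma(\gamma)\,\ell^2$. The first and second variation formulas for the energy \cite[Chapter 9]{doCarmo} say that at the point $(x,y)$
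\begin{equation}\label{variation}
\nabla c=(-\dot\gamma^0,\dot\gamma^1),\qquad
\Hess c\,[v,w]=\min_{V}\int_0^1\Big(|\dot V^a|^2-\langle R^aV^a,V^a\rangle\Big)\,da,
\end{equation}
where $V$ runs over the smooth fields along $\gamma$ with $V^0=v$ and $V^1=w$. (The energy of a variation of $\gamma$ with endpoints $\exp_x(sv)$ and $\exp_y(sw)$ dominates the cost between these endpoints. Equality holds at $s=0$, and for all small $s$ if the variation consists of minimizing geodesics.) The weight enters through the identity
\begin{equation}\label{weight}
\int_0^1\tr R^a\,da+\langle\nabla f(y),\dot\gamma^1\rangle-\langle\nabla f(x),\dot\gamma^0\rangle=\ell^2\,\Ric_f(\gamma),
\end{equation}
which follows from $\partial_a^2f(\gamma^a)=\Hess f(\dot\gamma^a,\dot\gamma^a)$.

\subsection{The Two-Sided Bound}

The next statement contains Theorem \ref{thm-main}, because the integrand in it is at most $\tan^2(\sqrt\sigma\,\ell/2)$.

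\begin{theorem}\label{thm-sharp}
For all non-conjugate $x,y\in M$ we have $\RIC^\flat(x,y)\ge\Ric_f(\gamma)$. If $\sigma\ge\sigma(\gamma)$ and $k:=\sqrt\sigma\,\ell<\pi$, then moreover
\begin{equation}\label{sharp}
\RIC^+(x,y)\le\Ric_f(\gamma)+\sigma\int_0^1\tan^2\big(k\,|a-\tfrac12|\big)\,da .
\end{equation}
\end{theorem}

\begin{proof}
{\bf (i) Upper estimate.}
Let $H^a$ be the symmetric matrix solving
\[
\dot H+H^2+R=0,\qquad H^{1/2}=0.
\]
If $k=0$, then $H\equiv0$. Otherwise, as long as $H$ exists, $h(a)=\|H^a\|$ is locally Lipschitz with $|\dot h|\le\|\dot H\|\le h^2+k^2$ almost everywhere. So $\arctan(h/k)$ is $k$-Lipschitz, and it vanishes at $a=\frac12$. In both cases
\begin{equation}\label{tan}
\|H^a\|\le k\tan\big(k\,|a-\tfrac12|\big).
\end{equation}
Since $k<\pi$, the solution stays bounded and exists on all of $[0,1]$.

For every field $V$, the equation for $H$ gives
\[
|\dot V|^2-\langle RV,V\rangle=|\dot V-HV|^2+\partial_a\langle HV,V\rangle.
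\]
Thus $\Hess c\,[v,w]\ge\langle H^1w,w\rangle-\langle H^0v,v\rangle$ by \eqref{variation}. By Taylor's formula, for each $\delta>0$ the functions
\begin{align*}
\phi(\exp_xv)&=\tfrac12\ell^2-\langle\dot\gamma^0,v\rangle-\tfrac12\langle H^0v,v\rangle-\delta|v|^2,\\
\psi(\exp_yw)&=\langle\dot\gamma^1,w\rangle+\tfrac12\langle H^1w,w\rangle-\delta|w|^2
\end{align*}
therefore satisfy the hypothesis of Lemma \ref{lem-upper}. At the origin of normal coordinates $\Delta$ is the Euclidean Laplacian, so the lemma yields
\begin{align*}
\ell^2\,\RIC^+(x,y)&\le\tr H^0-\tr H^1+\langle\nabla f(y),\dot\gamma^1\rangle-\langle\nabla f(x),\dot\gamma^0\rangle+4n\delta\\
&=\ell^2\,\Ric_f(\gamma)+\int_0^1\|H^a\|^2\,da+4n\delta .
\end{align*}
In the second line we used $-\tr\dot H=\tr R+\|H\|^2$ and \eqref{weight}. Inserting \eqref{tan} and letting $\delta\to0$, we obtain \eqref{sharp}.

{\bf (ii) Lower estimate.}
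Let $e_i$ and $e_i'$ be the values of the parallel frame at $x$ and $y$. The constant field $V=e_i$ competes in \eqref{variation}, so that
\[
\Hess c\,[e_i,e_i']\le-\int_0^1\langle R^ae_i,e_i\rangle\,da.
\]
Summing over $i$ and using $\nabla c=(-\dot\gamma^0,\dot\gamma^1)$ and \eqref{weight}, we get $Lc(x,y)\le-\ell^2\,\Ric_f(\gamma)$. Lemma \ref{lem-lower} now gives $\RIC^\flat(x,y)\ge\Ric_f(\gamma)$.
\end{proof}

This completes the proof of Theorem \ref{thm-main}. The rest of the paper consists of complements.

\begin{remark}\label{rem-third}
With $\tau=\sqrt\sigma\,\ell/2\in(0,\pi/2)$, the correction term in \eqref{sharp} equals
\[
\sigma\int_0^1\tan^2(s\tau)\,ds=\sigma\Big(\frac{\tan\tau}{\tau}-1\Big).
\]
It is at most $\frac13\sigma\tan^2\tau$, since $\tan(s\tau)\le s\tan\tau$ by convexity.
\end{remark}

\subsection{The Exact Rate}

For a suitable choice of bases and potentials, the bounds of the two lemmas meet.

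\begin{proof}[Proof of Proposition \ref{prop-exact}]
By the singular value decomposition there are orthonormal bases $(e_i)$ and $(e_i')$ such that, in the associated normal coordinates $v$ at $x$ and $w$ at $y$,
\[
c(v,w)=c(v,0)+c(0,w)-c(0,0)-\sum_i\lambda_iv_iw_i+O\big(|v|^3+|w|^3\big).
\]
Let $\kappa$ be the right side of \eqref{exact}. For these bases $Lc(x,y)=-\ell^2\kappa$, so $\RIC^\flat(x,y)\ge\kappa$ by Lemma \ref{lem-lower}. On the other hand, $\lambda_iv_iw_i\le\frac12\lambda_i(v_i^2+w_i^2)$. Hence for each $\delta>0$ Lemma \ref{lem-upper} applies to
\[
\phi(v)=c(v,0)-c(0,0)-\sum_i\Big(\frac{\lambda_i}2+\delta\Big)v_i^2,\qquad
\psi(w)=c(0,w)-\sum_i\Big(\frac{\lambda_i}2+\delta\Big)w_i^2,
\]
and gives $\RIC^+(x,y)\le\kappa+4n\delta/\ell^2$. Let $\delta\to0$ and recall that $\RIC^\flat\le\RIC^-\le\RIC^+$.
\end{proof}

\subsection{Example: The Sphere}

Let $M$ be the unit sphere of dimension $n\ge2$, with $f=0$ and $0<\ell<\pi$. Both Laplacians in \eqref{exact} equal $1+(n-1)\,\ell\cot\ell$. The singular values are $1$ and, with multiplicity $n-1$, $\ell/\sin\ell$. Therefore
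\[
\RIC^\pm(x,y)=(n-1)\,\frac{\tan(\ell/2)}{\ell/2},\qquad\Ric_f(\gamma)=n-1,\qquad\sigma(\gamma)=\sqrt{n-1}.
\]
For $n=2$ and $\sigma=1$, Remark \ref{rem-third} shows that \eqref{sharp} is an equality for every $\ell$.

\begin{remark}\label{rem-pole}
The sphere also determines how \eqref{main} has to be read. First, the tangent cannot be continued beyond its pole. If $n\ge18$ and $\sigma\ge\sqrt{n-1}$, then $\ell=2\pi/\sqrt\sigma$ is less than $\pi$ and $\tan(\sqrt\sigma\,\ell/2)=0$, whereas $\RIC^\pm(x,y)>\Ric_f(\gamma)$. Second, a bound on the sectional curvatures cannot serve as $\sigma$. Indeed, $\RIC^\pm(x,y)-\Ric_f(\gamma)=(n-1)\,\ell^2/12+O(\ell^4)$, which exceeds $\tan^2(\ell/2)$ for $n\ge5$ and small $\ell$.
\end{remark}

\end{document}
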